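\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cy}{\mathsf{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vac}{\mathrm{vac}}

\title{Instability of the Emergent Einstein Universe\\ under Deconstruction\\[2mm]
\large Exact one-loop dynamics for an arbitrary theory space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the exact linearized one-loop equation for the scale factor of a
self-consistent Einstein universe filled with scalar, vector and Dirac fields
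in thermal equilibrium. For arbitrary masses and counterterms, we prove that
there is a growing mode with rate below $2/a$ whenever the radius $a$ exceeds
a universal multiple of the species length, or the curvature-squared coupling
is large. For graph-based induced gravity we also prove existence criteria
valid for arbitrary graphs, and we give graphs with a large Planck mass and an
exponentially small positive cosmological constant.
\end{abstract}

\section{Introduction}

As long as a quantum theory of gravity is missing, it is worth asking how much
of gravitational dynamics can be produced by the fluctuations of matter alone.
This is the program of induced gravity \cite{IG}. Its usual weakness is that
the induced constants depend on the cutoff. Kan and Shiraishi made the Newton
constant and the cosmological constant calculable \cite{KS04} by using graph
Laplacians as mass matrices, extending dimensional deconstruction \cite{DD}.

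In Ref.~\cite{KS09} they found, numerically, hot self-consistent Einstein
universes in two models built from long cycles. None of these solutions
minimizes $\beta F$, where $F$ is the free energy, and they concluded that the
one-loop effect does not stabilize the universe. General graphs, a
time-dependent scale factor, and a small cosmological constant with a large
Planck scale were left as open problems.

We treat these three problems here. The main result, Theorem~\ref{th1}, is that
a self-consistent universe is dynamically unstable whenever
\begin{equation}
a^2\ \ge\ Q_0\,N_*\,|G_N|\,.
\label{intro}
\end{equation}
Here $G_N$ is the Newton constant, $N_*$ is an effective number of light
fields, and $Q_0$ is an absolute constant. No expansion in curvature, mass or
temperature is made, and no condition is put on the graphs or the counterterms.
The same conclusion holds if the $R^2$ coupling or the thermal energy is large.
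In particular, in the model as defined in Ref.~\cite{KS09}, every solution well
below the cutoff is unstable, for all graphs.

Section~2 collects background material, and earlier work is discussed in \S3.
In \S4 we derive the equation for perturbations and estimate its terms. The
results on instability, on existence and on the cosmological constant are proved
in \S5. The last section gives a summary and an outlook. Two summations are
carried out in the appendices.

The signature is $(-+++)$. The letters $C,c$ and the symbol $O(\cdot)$ refer to
positive absolute constants, independent of the number of fields and of all
parameters.

\section{Background matters}

\subsection{Induced gravity on a graph}

We consider finitely many free fields with masses $m_i\ge0$. They are real
minimally coupled scalars (at least one), Proca fields and Dirac fields. The
metric is classical. We allow an arbitrary bare action
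\begin{equation}
S_b=\int d^4x\sqrt{-g}\,\Big(-V_b+\frac{R}{16\pi G_b}
+\frac{A_b}{72\pi^2}R^2\Big)\,.
\label{bare}
\end{equation}
Other curvature-squared terms add nothing for conformally flat metrics.
Adding the loop contributions to $V_b$ and $1/G_b$ gives the flat-space vacuum
energy $V_0$ and Newton constant $G_N$. We abbreviate
\begin{equation}
\cV=2\pi^2V_0\,,\qquad \kappa=\frac{3\pi}{4G_N}\,,
\end{equation}
and define $\cV_b,\kappa_b$ in the same way.

By a \emph{graph model} we mean the following special case \cite{KS04,KS09}.
There is no bare action. The mass-squared matrices of the scalar, vector and
Dirac fields are $f^2\Delta(G_S)$, $f^2\Delta(G_V)$ and $f^2\Delta(G_D)$, where
$\Delta$ is the graph Laplacian. The three graphs have the same number $N$ of
vertices and the same values of $\Tr\Delta$ and $\Tr\Delta^2$. Then
\begin{equation}
\cV=\frac1{32}\sum_i e_{0,i}\,m_i^4\ln m_i^2\,,\qquad
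\kappa=\frac1{16}\sum_i e_{1,i}\,m_i^2\ln m_i^2\,,
\label{induced}
\end{equation}
with $(e_0,e_1)=(1,1),\ (3,-3),\ (-4,2)$ for a scalar, a vector and a Dirac
field. We write $\Cy_p$ for the cycle with $p$ vertices.

\subsection{Modes on the three-sphere}

On a sphere of radius $a$ we measure frequencies in units of $1/a$. For a mode
with Laplace eigenvalue $\lambda$ and degeneracy $g$, put
\begin{equation}
\mu=m^2a^2,\quad \omega^2=\lambda+\mu,\quad y=\frac{\mu}{\omega^2},\quad
v=1-y,\quad s=4\omega^2 .
\end{equation}
The modes are listed below. The last column is derived in \S\ref{dyn}.
\begin{center}
\begin{tabular}{lcccc}
\hline
mode & $\lambda$ & $g$ & range & $B$\\
\hline
scalar (S) & $\ell(\ell+2)$ & $(\ell+1)^2$ & $\ell\ge0$ & $(2+y)^2$\\
transverse vector (T) & $\ell^2$ & $2(\ell^2-1)$ & $\ell\ge2$ & $y^2$\\
longitudinal vector (L) & $\ell(\ell+2)$ & $(\ell+1)^2$ & $\ell\ge1$ & $(2-y)^2$\\
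Dirac (D) & $(\ell+\frac12)^2$ & $4\ell(\ell+1)$ & $\ell\ge1$ & $-y(1-y)$\\
\hline
\end{tabular}
\end{center}

Let $\tau=aT\ge0$, where $T=1/\beta$ is the temperature. For bosons, $\bar n$ is
the Bose distribution. For Dirac fields, $\bar n\le\frac12$ is the mean of the
particle and antiparticle Fermi distributions, with a common chemical potential
$\nu/a$. If $\nu\ne0$ we assume that some Dirac field is massless, which is
automatic on a graph. A mode has the weight
\begin{equation}
w=g\,(\bar n\pm\tfrac12)\,,
\end{equation}
with the upper sign for bosons. Note that $wB\ge0$ in every case.

A massless boson is understood as the limit $m\to0$. A scalar zero mode then
has $y=1$ and $w\omega=\tau$. It adds $\ln\beta$ and an irrelevant constant to
$\beta F$.

The vacuum terms $\pm g/2$ are regulated covariantly by Pauli--Villars partners.
These have $\mu$ replaced by $\mu+j\mu_\Lambda$, where
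$\mu_\Lambda=\frac83\Lambda^2a^2$, and weights $-3,3,-1$ for $j=1,2,3$. Terms
that vanish as $\Lambda\to\infty$ are dropped. Another covariant scheme only
shifts the constants in (\ref{bare}) \cite{BD}. In a graph model, the sharp
proper-time cutoff of Ref.~\cite{KS09} differs from this one by a constant
rescaling of $\Lambda$.

We use two counts of the fields that are light on the scale $1/a$:
\begin{equation}
N_1=\sum_i\frac1{1+\mu_i}\,,\qquad
N_*=\begin{cases}
\displaystyle\sum_i\frac{\ln(2+\mu_i)}{1+\mu_i} & \text{if }\nu=0\,,\\[3mm]
N_1^{5/2} & \text{if }\nu\neq0\,.
\end{cases}
\end{equation}
Always $N_1\le CN_*$. For $\nu=0$, $N_*$ is less than the total number of
fields, so $\sqrt{N_*|G_N|}$ is a version of the species length \cite{Dvali}.

\section{Earlier work}

The classical instability of the Einstein universe goes back to Eddington
\cite{Edd}. Static solutions with quantum back reaction were studied by Altaie
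and Dowker \cite{AD}, and were classified for a scalar field by Sanders
\cite{San}. Their stability has been discussed with a prescribed equation of
state for the vacuum \cite{CT}, and in the thermodynamic sense on a fixed
background \cite{MP}. Local $f(R)$ gravity with a fluid is treated in
Ref.~\cite{SB}.

The full linear response of quantum fields has been analyzed mainly around flat
space \cite{Hor,AMM,flat}. There a spectral representation is the basic tool,
and runaway solutions at very high frequency are well known. We take over this
tool. We know of no earlier analysis of this kind for the self-consistent
thermal Einstein universe.

The two graph models of Ref.~\cite{KS09} have $G_N>0$. The first has $V_0=0$,
and a maximum of $\beta F$ was found. The second has $V_0>0$, and a maximum and
a saddle were found. Two comments are needed.

First, $\partial^2(\beta F)/\partial\beta^2$ is minus the variance of the
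energy. Hence $\beta F$ never has a minimum, and the absence of one says nothing
about the dynamics.

Second, the trace conditions leave a logarithmic divergence proportional to
$R^2$. This was pointed out by Kan, Kobayashi and Shiraishi \cite{KKS}, who
subtracted it and found a solution supported by degenerate fermions. We keep it
in the coupling
\begin{equation}
\cA=A_b+\frac1{32}\sum_{\text{scalars, vectors}}
\ln\frac{\Lambda^2}{m_i^2+a^{-2}}\,.
\label{cA}
\end{equation}
Any subtraction corresponds to a choice of $A_b$.

\section{Self-consistent Einstein universe and its perturbations}

\subsection{The static equations}

Define
\begin{equation}
\cE=\cV_ba^4-\kappa_ba^2-A_b+\sum w\omega\,,\qquad
\cT=4\cV_ba^4-2\kappa_ba^2+\sum w\omega y\,,
\label{ET}
\end{equation}
where the sums run over all fields and modes. The self-consistent equations are
\begin{equation}
\cE=0\,,\qquad \cT=0\,.
\label{sc}
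\end{equation}
They are the $00$-component and the trace of the Einstein equation. For $\nu=0$
they are the equations of Ref.~\cite{KS09}, because
$\partial_\beta(\beta F)=\cE/a$ and $\partial_a(\beta F)=\beta(\cT-\cE)/a^2$.

We separate the contribution of real particles,
\begin{equation}
\cU=\sum g\bar n\,\omega\,,\qquad \cP=\sum g\bar n\,\omega v\,,\qquad
0\le\cP\le\cU\,,
\end{equation}
so that $\cE=\cE_\vac+\cU$ and $\cT=\cT_\vac+\cU-\cP$. The vacuum parts include
the bare terms. Up to factors of $a$, $\cU$ is the energy of the gas and $\cP$
is its pressure.

\subsection{A time-dependent scale factor}\label{dyn}

Take the metric $a^2e^{2\sigma(\eta)}(-d\eta^2+d\Omega_3^2)$, and let a prime
denote $d/d\eta$. The trace equation is
$\cT(\eta)\equiv-\langle\delta S/\delta\sigma\rangle=0$. Each mode now has
$\omega^2=\lambda+\mu e^{2\sigma}$. We follow its evolution by the method of
Zeldovich and Starobinsky \cite{ZS}.

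A bosonic mode has the Lagrangian $\frac12Z(q'^2-\omega^2q^2)$. For S, T and L
modes, $Z=e^{2\sigma}$, $1$ and $e^{2\sigma}/\omega^2$ respectively. The last
form follows by eliminating the time component of the vector field. Let
$\omega h$ and $\omega X$ be the mean potential energy plus and minus the mean
kinetic energy. Let $Y$ be the mean symmetrized product of $q$ and its momentum.
With $\gamma=\partial_\sigma\ln(Z\omega)$, the Heisenberg equations give
\begin{equation}
h'=\gamma\sigma'X\,,\quad X'=\pm\gamma\sigma'h+2\omega Y\,,\quad
Y'=-2\omega X\,,\quad
\langle\partial_\sigma H\rangle=h\,\partial_\sigma\omega+\gamma\omega X\,,
\label{bloch}
\end{equation}
with the upper sign. At $\sigma=0$ we have $\gamma=2+y$, $y$ and $2-y$.

A Dirac field, rescaled by $e^{3\sigma/2}$, splits at each level into $g/2$
two-level systems. Their Hamiltonian is
$\sqrt\lambda\,\Sigma_3+\sqrt\mu\,e^\sigma\Sigma_1$, where $\Sigma_j$ are the
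Pauli matrices. Its axis turns at the rate $\gamma\sigma'$, with
$\gamma^2=y(1-y)$. The components $(h,X,Y)$ of the Bloch vector in the turning
frame obey (\ref{bloch}) with the lower sign.

In equilibrium $X=Y=0$, and the values of $h$ on a level add up to $w$. To first
order $h$ does not change, and $X''+sX=\pm\gamma h\sigma''$. Take
$\sigma\propto e^{-i\Omega\eta}$ with $\operatorname{Im}\Omega>0$, so that the
state is thermal as $\eta\to-\infty$. Put
\begin{equation}
z=\Omega^2\,,\qquad \zeta=z+2\,,\qquad B=\pm\gamma^2\,.
\end{equation}
Then $X=\mp\gamma hz\sigma/(s-z)$, and $B$ is the entry in the table.

The bare Lagrangian is
\[
-\kappa_ba^2e^{2\sigma}(\sigma'^2-1)-\cV_ba^4e^{4\sigma}
+A_b(\sigma''+\sigma'^2+1)^2 .
\]
Using $\partial_\sigma^2\omega=\omega(2y-y^2)$, we find
$\delta\cT=-2\cD(z)\sigma$, where
\begin{equation}
\cD(z)=\kappa_ba^2(2-z)-8\cV_ba^4+A_b(z^2+2z)
+\sum w\omega\Big[\frac{y^2}2-y+\frac{Bz}{2(s-z)}\Big].
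\end{equation}

The Bianchi identity $\cE'=\sigma'\cT$ gives $\delta\cE'=0$ at first order. Since
$\delta\cE\propto e^{-i\Omega\eta}$, the constraint $\delta\cE=0$ holds
automatically. Thus \emph{every zero of $\cD$ outside $[0,\infty)$ gives a
growing solution of the linearized equations}. Its growth rate in proper time is
$\operatorname{Im}\Omega/a$.

On a solution of (\ref{sc}) we may add $-2\zeta\cE+(3+\frac z2)\cT$ to $\cD$.
This removes $\cV_b$ and $\kappa_b$, and leaves
\begin{equation}
\cD(z)=A_b\zeta^2+\sum w\omega\,u(z)\,,\qquad
u(z)=\frac{y^2}2+2y-4-\Big(2-\frac y2\Big)z+\frac{Bz}{2(s-z)}\,.
\label{D}
\end{equation}
As a check, let $s\to\infty$. Then $u$ vanishes at $z=-2$ for radiation ($y=0$)
and at $z=-1$ for dust ($y=1$). These are the classical growth rates
$\sqrt2/a$ and $1/a$.

\subsection{The vacuum part}

\begin{lemma}\label{lvac}
Let $\cD_\vac$ be the expression (\ref{D}) with $\bar n=0$. Then
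\begin{equation}
\cE_\vac=\cV a^4-\kappa a^2-\cA+O(N_1)\,,\qquad
\cT_\vac=4\cV a^4-2\kappa a^2+O(N_1)\,.
\label{Evac}
\end{equation}
Moreover $\cD_\vac(z)=\cA\zeta^2+O(N_1)$ for $\operatorname{Re}z\le-1$,
$|z|\le4$.
\end{lemma}

The proof is in Appendix~\ref{appA}. It also shows that the regulator affects
only the terms of degree at most two in $z$. Expanding about $z=-2$, we can
therefore write
\begin{equation}
\cD(z)=d_0+d_1\zeta+d_2\zeta^2+\zeta^3\sum\frac{r}{(s+2)^3(s-z)}\,,\qquad
r=\tfrac12w\omega Bs\ge0\,.
\label{spec}
\end{equation}
The $d_j$ are real, and the sum is over physical modes and converges. In
particular, $\cD$ is analytic outside $[0,\infty)$. The function
$\cF=\cD/\zeta^2$ satisfies
\begin{equation}
\frac{\operatorname{Im}\cF}{\operatorname{Im}z}
=-\frac{2d_0\operatorname{Re}\zeta}{|\zeta|^4}-\frac{d_1}{|\zeta|^2}
+\sum\frac{r}{(s+2)^2|s-z|^2}\,.
\label{Im}
\end{equation}
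The coupling $\cA$ does not enter $d_0$ or $d_1$. This is why the argument below
works for all counterterms.

\subsection{The thermal part}

Let $\cU_i$ and $\cP_i$ be the contributions of the $i$-th field. For $\tau\ge1$
and vanishing chemical potential, Appendix~\ref{appB} proves
\begin{equation}
\cU_i\le C\tau^4(1+\xi)^{5/2}e^{-\xi}\,,\qquad
\cP_i\ge c\,\tau^4(1+\xi)^{3/2}e^{-\xi}\,,\qquad \xi=\sqrt{\mu_i}/\tau\,.
\label{gas}
\end{equation}

\begin{lemma}\label{lth}
We have
\begin{align}
-d_1-|d_0|&\ge\tfrac12\cP-CN_1\,,\label{la}\\
|\cD(z)-\cA\zeta^2|&\le C(\cU+N_1)\quad\text{for }|\zeta|=1\,,\label{lb}\\
\cD(-4)&\ge4\cA-CN_1\,.\label{lc}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lvac} and Cauchy's estimate on $|\zeta|=1$, the vacuum contributes
$O(N_1)$ to $d_0$ and $d_1$. It remains to treat $\sum g\bar n\omega\,u(z)$.

We have $|z/(s-z)|\le1$ for $\operatorname{Re}z\le0$, so $u$ is bounded on
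$|\zeta|=1$. This gives (\ref{lb}). Since $B\le(2+y)^2$,
\[
u(-4)=4+\frac{y^2}2-\frac{2B}{s+4}\ge2-2y\ge0\,,
\]
which gives (\ref{lc}).

For (\ref{la}), write $\dot u=du/dz$ and compute
\begin{align}
u(-2)+\dot u(-2)&=-v\Big(2+\frac y2\Big)-\frac{B\,(s+4)}{2(s+2)^2}\,,
\label{up}\\
u(-2)-\dot u(-2)&=2+\frac{y+y^2}2-\frac{B\,(3s+4)}{2(s+2)^2}\,.\label{um}
\end{align}
Since $B\ge-yv$ and $s+4\le(s+2)^2$, the right side of (\ref{up}) is at most
$-2v$. Hence $-d_1-d_0\ge2\cP-CN_1$.

The function $(3s+4)/(s+2)^2$ decreases from $1$ at $s=0$, and $B\le9$. For
$s\ge9$, (\ref{um}) is therefore at least $2-\frac92\cdot\frac{31}{121}>\frac45$.

The only modes with $s<9$ are the zero modes of scalars with $\mu<\frac94$. For
these, (\ref{um}) is at least $-\frac32$, and $\bar n\omega\le\tau$. By
(\ref{gas}), such a field has $\frac32\tau\le\frac3{10}\cP_i+C$, and there are at
most $CN_1$ such fields. Hence $d_0-d_1\ge\frac12\cP-CN_1$.
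\end{proof}

A gas can have a large energy and a small pressure if it is made of cold heavy
particles. Thermal equilibrium limits this possibility.

\begin{lemma}\label{lP}
For every $Q$ there is a $Q'$, depending only on $Q$, such that $\cP\le QN_1$
implies $\cU\le Q'N_*$.
\end{lemma}

\begin{proof}
Let $\nu=0$. By (\ref{gas}) we can choose $\tau_0\ge1$, depending on $Q$, such
that $\cP_i\ge2Q$ whenever $\tau\ge\tau_0$ and $\mu_i\le\tau^2$.

If $\tau\le\tau_0$, then $\cU_i(\tau)\le\cU_i(\tau_0)\le C\tau_0^6/(1+\mu_i)$, and
the claim follows.

If $\tau\ge\tau_0$, the fields with $\mu_i\le\tau^2$ contribute at most $\cP/2$ to
$QN_1$. Therefore
\begin{equation}
\cP\le2Q\sum_{\mu_i>\tau^2}\frac1{1+\mu_i}\,.
\label{heavy}
\end{equation}
For $\xi\le12\ln(2+\tau)$, (\ref{gas}) gives $\cU_i\le C\ln(2+\tau)\,\cP_i$. For
larger $\xi$ it gives $(1+\mu_i)\cU_i\le C\tau^6e^{-\xi/2}\le C$. Thus
$\cU\le C\ln(2+\tau)\,\cP+CN_1$. In (\ref{heavy}) we have
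$\ln(2+\tau)\le\ln(2+\mu_i)$, so $\cU\le Q'N_*$.

Now let $\nu\ne0$, and put $\Theta=1+\tau+|\nu|$. The modes of a massless Dirac
field with $\omega<\tau+|\nu|$ have $\bar n\ge c$. Hence $\cP\ge c\Theta^4-C$, and
so $\Theta^4\le C(1+Q)N_1$.

Every mode satisfies $\bar n\omega\le C(\Theta+\omega)e^{-\omega/\Theta}$. This is
all that the proof of the upper bound in (\ref{gas}) uses, so that bound holds
with $\Theta$ in place of $\tau$. It gives
$\cU\le C\Theta^6N_1\le Q'N_1^{5/2}$.
\end{proof}

\section{Results}

\subsection{Instability}

\begin{theorem}\label{th1}
There is an absolute constant $Q_0$ with the following property. Take any field
content, masses and bare couplings as in \S2, and any solution of (\ref{sc}) for
which
\begin{equation}
\max\Big\{\frac{a^2}{|G_N|}\,,\ a^4|V_0|\,,\ |\cA|\,,\ \cU\Big\}\ \ge\ Q_0N_*\,.
\label{hyp}
\end{equation}
\begin{enumerate}
\item[(a)] $\cD$ has a zero in the disc $|z+2|<2$. Thus the solution has an
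exponentially growing homogeneous and isotropic mode, with rate less than $2/a$.
\item[(b)] If $\cA\ge Q_0N_*$, the disc contains exactly one zero when $\cD(0)<0$
and exactly two when $\cD(0)>0$. There is exactly one further zero outside
$[0,\infty)$. It is real and lies below $-4$.
\end{enumerate}
Zeros are counted with multiplicity.
\end{theorem}

\begin{proof}
(a) Suppose that the disc contains no zero. We show that all four quantities in
(\ref{hyp}) are $O(N_*)$.

First we claim that $-d_1\le|d_0|$. If not, choose $\varrho$ with
$2|d_0|/|d_1|<\varrho<2$. By (\ref{Im}),
$\operatorname{Im}\cF/\operatorname{Im}z>0$ on the circle $|\zeta|=\varrho$. So
$\cF$ maps the upper half of this circle into the closed upper half plane, and
the lower half into the closed lower half plane. It does not vanish on the
circle, so its winding number is at least $-1$. Then $\cD=\zeta^2\cF$ has winding
number at least $1$, and must vanish inside. This is a contradiction.

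Now (\ref{la}) gives $\cP\le CN_1$, and Lemma~\ref{lP} gives $\cU\le CN_*$. By
(\ref{lb}), $|\cD-\cA\zeta^2|\le CN_*$ on $|\zeta|=1$. If $|\cA|$ exceeded this
bound, Rouch\'e's theorem would give two zeros in $|\zeta|<1$. Hence
$|\cA|\le CN_*$.

Finally, (\ref{sc}) and (\ref{Evac}) read
\[
\cV a^4-\kappa a^2=\cA-\cU+O(N_1)\,,\qquad
4\cV a^4-2\kappa a^2=\cP-\cU+O(N_1)\,.
\]
Thus $\cV a^4$ and $\kappa a^2$ are both $O(N_*)$. For large $Q_0$ this
contradicts (\ref{hyp}). The disc does not meet $[0,\infty)$ and lies in
$|z|<4$, which gives the statement about the rate.

(b) There are at most three zeros outside $[0,\infty)$. Otherwise we could
select four of them, $z_1,\dots,z_4$, forming a set invariant under complex
conjugation. The third divided difference of $\cD$ at these points would vanish.
But by (\ref{spec}) it equals
\[
\sum\frac{r}{(s-z_1)(s-z_2)(s-z_3)(s-z_4)}>0\,.
\]

Next, $\cD(-4)>0$ by (\ref{lc}). The sum $\sum r/(s+2)^3$ diverges, because a
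scalar field contributes terms asymptotic to $1/(32\ell)$. By monotone
convergence in (\ref{spec}), $\cF(-x)\to-\infty$ as $x\to\infty$. So the number
of zeros in $(-\infty,-4)$ is odd.

Since (a) supplies a zero in the disc, this number is one. For the same reason
there is no room for a conjugate pair outside the disc. The disc contains one or
two zeros, and their number is odd exactly when $\cD(0)$ and $\cD(-4)$ have
opposite signs.
\end{proof}

The zero below $-4$ is the analogue of the flat-space runaway \cite{Hor}, which
is often discarded as lying beyond the validity of the theory. The zero in (a)
cannot be discarded in this way, since its frequency is bounded by the curvature
scale for every cutoff.

The condition on $\cU$ covers the hot (Planck) regime of Ref.~\cite{KS09} for any
subtraction of the $R^2$ term. The condition on $\cA$ covers, for large
$\Lambda$, the degenerate fermions of Ref.~\cite{KKS} when that term is kept.

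\subsection{Solutions for arbitrary graphs}

We now return to graph models, with $\nu=0$. Let $M>0$ be the largest mass, and
write $\ln_+x=\max(\ln x,0)$.

\begin{theorem}\label{th2}
There is an absolute constant $Q_1$ such that the following holds for every
graph model with $\Lambda\ge Q_1M$.
\begin{enumerate}
\item[(a)] Every solution with $a\ge Q_1/\Lambda$ has $a>1/M$ and is unstable as
described in Theorem~\ref{th1}.
\item[(b)] If $G_N>0$ and $V_0\le0$, there is a solution with $a>1/M$ at a local
maximum of $\beta F$.
\item[(c)] If $G_N>0$, $V_0>0$ and
\begin{equation}
\kappa^2/\cV\ \ge\ N\big[\,Q_1+\ln_+(\Lambda^2\kappa/\cV)\big]\,,
\label{small}
\end{equation}
there are at least two solutions. One is a local maximum of $\beta F$ with
$M^{-2}<a^2<\kappa/(6\cV)$. Another is a saddle with
$\kappa/(6\cV)<a^2<\kappa/\cV$.
\item[(d)] If $V_0>0$ and the graphs are fixed, then for all sufficiently large
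$\Lambda$ there is no solution with $a\ge Q_1/\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $N_1,N_*\le3N$. For $a\ge Q_1/\Lambda$, (\ref{cA}) gives
\begin{equation}
\frac N{16}\ln\frac{Q_1^2}2\ \le\ \cA\ \le\ \frac N{16}\ln(\Lambda^2a^2)\,.
\label{Abound}
\end{equation}
So Theorem~\ref{th1} applies if $Q_1$ is large.

The function $\cU$ increases strictly from $0$ to $\infty$ with $\tau$. Wherever
$\cE_\vac<0$, the equation $\cE=0$ therefore has a unique root $\tau(a)>0$. It is
given by
\begin{equation}
\cU=\cA+\kappa a^2-\cV a^4+O(N)\,.
\label{U0}
\end{equation}
Let $\hat\cT(a)$ be the value of $\cT$ at this root. Solutions are the zeros of
$\hat\cT$. From (\ref{Evac}) and $\cP\ge0$,
\begin{equation}
4\cV a^4-2\kappa a^2+(\cU-\cP)-CN\ \le\ \hat\cT\ \le\
3\cV a^4-\kappa a^2+\cA+CN\,.
\label{That}
\end{equation}

Since $\beta F$ is strictly concave in $\beta$, the root is the point at which
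$\max_\beta\beta F$ is attained. The derivative of this maximum with respect to
$a$ is $\beta\hat\cT/a^2$, and $\hat\cT$ is real analytic. A change of sign of
$\hat\cT$ from $+$ to $-$ thus gives a local maximum of $\beta F$, and the
opposite change gives a saddle.

(a) Let $Q_1/\Lambda\le a\le1/M$. Then all $\mu_i\le1$, and (\ref{induced}) with
the trace conditions gives $|\cV|a^4+|\kappa|a^2\le CN$. By (\ref{gas}),
$\cU\le CN(1+\tau)^4$. So (\ref{Abound}) and (\ref{U0}) make $\tau$ as large as we
please when $Q_1$ is large.

Each of the $N$ scalar zero modes has $y=1$ and $\bar n\omega\ge\tau-\frac12$.
Hence $\cU-\cP\ge N(\tau-\frac12)$, and (\ref{That}) gives $\hat\cT>0$. In
particular, $\hat\cT(1/M)>0$.

(b) The right side of (\ref{U0}) is positive for all $a\ge1/M$. The upper bound
in (\ref{That}) tends to $-\infty$ as $a\to\infty$. So $\hat\cT$ changes sign from
$+$ to $-$.

(c) Put $a_1^2=\kappa/(6\cV)$ and $a_2^2=\kappa/\cV$. Since $\kappa/M^2\le CN$,
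condition (\ref{small}) implies $a_1>1/M$. The right side of (\ref{U0}) is
positive on $[1/M,a_2]$. By (\ref{small}), (\ref{Abound}) and (\ref{That}),
\[
\hat\cT(a_1)\le-\frac{\kappa^2}{12\cV}+\cA+CN<0\,,\qquad
\hat\cT(a_2)\ge\frac{2\kappa^2}{\cV}-CN>0\,.
\]
Both changes of sign therefore occur.

(d) The lower bound in (\ref{That}) is positive beyond some radius $a_3$ that
does not depend on $\Lambda$. On $[1/M,a_3]$, (\ref{U0}) forces $\tau\to\infty$
uniformly as $\Lambda\to\infty$. There is a massless scalar, so
$\cU-\cP\ge\tau$. Hence $\hat\cT>0$ on this interval too.
\end{proof}

Parts (b) and (c) extend the two patterns seen numerically in Ref.~\cite{KS09}
to arbitrary finite graphs. Part (d) shows that the solutions of the second
model there do not survive at large $\Lambda$ unless the logarithmic term is
subtracted.

\subsection{A large universe from small graphs}

Condition (\ref{small}) asks for a small value of $G_N^2V_0$. A bulk mass is
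known to suppress the Casimir energy of a deconstructed circle exponentially
\cite{BLS}. We can realize this mechanism with graph Laplacians alone.

Let $\Pi_p$ be the prism over $\Cy_p$, that is, two copies of $\Cy_p$ with
corresponding vertices joined. Its spectrum consists of that of $\Cy_p$ and of
the same spectrum shifted by $2$. For $p\ge3$, with $+$ denoting disjoint union,
put
\begin{gather}
G_+=\Pi_{2p}+2\Cy_p\,,\qquad G_-=2\Pi_p+\Cy_{2p}\,,\nonumber\\
G_S=8p\,\Cy_3+G_+\,,\qquad G_V=4p\,\Cy_6+G_+\,,\qquad
G_D=2p\,\Cy_3+3p\,\Cy_6+G_-\,.
\end{gather}
The last three graphs have $N=30p$ vertices and the same degree sequence. They
therefore define a graph model, and $M^2\le6f^2$. The short cycles form $p$
copies of the first model of Ref.~\cite{KS09}. They contribute nothing to $\cV$,
and $\frac34pf^2\ln\frac{27}{16}$ to $\kappa$.

In the difference of traces over $G_+$ and $G_-$, only the shifted eigenvalues
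$x=4-2\cos\theta$ remain. Write $x=\rho^{-1}|1-\rho e^{i\theta}|^2$ with
$\rho=2-\sqrt3$. For $j\ge1$, the $j$-th Fourier coefficient of $\ln x$ is
$-\int_0^\rho t^{j-1}dt$. For $j>k$, that of $x^k\ln x$ is therefore
$-\int_0^\rho(4-t-t^{-1})^k\,t^{j-1}dt$. Only odd multiples of $p$ survive in the
difference, and for $k=1,2$ we obtain
\begin{equation}
\big(\Tr_{G_+}-\Tr_{G_-}\big)\,\Delta^k\ln\Delta=4pJ_k\,,\qquad
J_k=\int_0^\rho\frac{(4-t-t^{-1})^k\,t^{p-1}}{1-t^{2p}}\,dt\,.
\end{equation}
Here $J_1<0<J_2$. Expanding the integrand at $t=\rho$ gives
$J_2\sim24\rho^p/p^3$ and $J_1=O(\rho^p)$ as $p\to\infty$. Thus (\ref{induced})
yields
\begin{equation}
\frac1{G_N}=\frac{pf^2}{\pi}\Big(\ln\frac{27}{16}-\frac23J_1\Big)>0\,,\qquad
V_0=\frac{pf^4}{4\pi^2}J_2\sim\frac{6f^4}{\pi^2p^2}\,(2-\sqrt3)^p\,.
\end{equation}

For large $p$ the Planck mass is far above all particle masses, while $G_N^2V_0$
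is positive and of order $p^{-4}\rho^p$. Condition (\ref{small}) then holds for
$Q_1M\le\Lambda\le f\exp(\rho^{-p})$. The saddle of Theorem~\ref{th2}(c) has a
radius of order $p^{3/2}\rho^{-p/2}/f$, which is exponentially large in the
number of vertices.

\section{Summary and outlook}

We have reduced the homogeneous, isotropic linear perturbations of a
self-consistent Einstein universe to a single function $\cD(z)$, which is exact
at one loop. The positivity of its residues, together with thermal equilibrium,
forces a zero in the disc $|z+2|<2$ under the condition (\ref{hyp}). Eddington's
instability thus survives the full one-loop back reaction at every radius well
above the species length, whatever the masses and counterterms. For graph models
we have also given existence criteria and an explicit exponential hierarchy.

Theorem~\ref{th1} is silent when all four quantities in (\ref{hyp}) are at most of
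order $N_*$. In a graph model with a high cutoff, this requires a counterterm
that nearly cancels the induced $R^2$ coupling. We make no claim about the
Casimir-regime solutions obtained numerically after such a subtraction. We have
also not evaluated the constants $Q_0$ and $Q_1$.

It would be useful to find these constants, and to follow the instability into
the nonlinear regime. Interacting fields and bosonic condensates also deserve
study. For a condensate, Lemma~\ref{lP} no longer applies.

\appendix

\section{Summations for the vacuum part}\label{appA}

We prove Lemma~\ref{lvac}. By Poisson summation, the signed heat trace of each
type of mode has the small-$t$ expansion
\begin{equation}
\pm\sum g\,e^{-\lambda t}=\frac{\sqrt\pi}{4t^{3/2}}\sum_{k\ge0}e_kt^k+\epsilon\,,
\end{equation}
up to exponentially small terms. It may be differentiated term by term. The
coefficients are
\[
(e_0,e_1,e_2)=(1,1,\tfrac12)\ \text{for S and L},\qquad
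(2,-4,0)\ \text{for T},\qquad(-4,2,0)\ \text{for D}.
\]
The constant $\epsilon$ is $1$ for T, $-1$ for L, and zero otherwise.

We use
\[
\omega^{1-2j}v^b=\frac1{\Gamma(j+b-\frac12)}\int_0^\infty dt\,
t^{j-3/2}(\lambda t)^b\,e^{-(\lambda+\mu)t}\,.
\]
For $j=b=0$ this holds after the regulator is included. It follows that a
regulated sum $\pm\frac12\sum g\,\omega^{1-2j}v^b$ has the form
\begin{equation}
\int_0^\infty dt\,e^{-\mu t}\,(1-e^{-\mu_\Lambda t})^3\,W(t)\,.
\label{lap}
\end{equation}
The coefficient $e_k$ contributes $\frac18e_k\,t^{j+k-3}[v^b]_{jk}$ to the kernel
$W$, where
\[
[v^b]_{jk}=\frac{\sqrt\pi\,(\frac32-k)_b}{\Gamma(j+b-\frac12)}
\]
and $(x)_b$ is the rising factorial. We extend $[\,\cdot\,]_{jk}$ linearly to
polynomials in $v$. The singular terms are those with $j+k\le2$:
\begin{center}
\begin{tabular}{c|cccccc}
$(j,k)$ & $(0,0)$ & $(0,1)$ & $(0,2)$ & $(1,0)$ & $(1,1)$ & $(2,0)$\\
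\hline
$[1]$ & $-1/2$ & $-1/2$ & $-1/2$ & $1$ & $1$ & $2$\\
$[v]$ & $3/2$ & $1/2$ & $-1/2$ & $3$ & $1$ & $2$\\
$[v^2]$ & $15/2$ & $3/2$ & $-1/2$ & $5$ & $1$ & $2$
\end{tabular}
\end{center}
The constants $\epsilon$ enter only for $b=0$. They cancel between T and L, since
both have $B=1$ at $v=0$.

If $W$ is bounded and integrable, the regulator in (\ref{lap}) can be removed.
The integral and its derivative $\mu\partial_\mu$ are then $O(1/(1+\mu))$. We also
need the fact that $W=e^{-t}/t$ gives $\ln[\Lambda^2a^2/(1+\mu)]$ as
$\Lambda\to\infty$.

\medskip
\emph{The energy.} For $j=b=0$ the kernel of one field is
\[
W=-\frac1{16}\Big(\frac{e_0}{t^3}+\frac{e_1}{t^2}+\frac{e_2\,e^{-t}}t\Big)+W_1\,.
\]
The remainder $W_1$ is bounded and is $O(t^{-3/2})$ at infinity. By scaling, the
first two terms are exact multiples of $a^4$ and $a^2$. They are the loop
contributions to $\cV a^4$ and $-\kappa a^2$. Under the trace conditions the
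regulator drops out of them, which gives (\ref{induced}).

The third term gives the logarithm in (\ref{cA}), and $W_1$ gives $O(N_1)$.
Since $\cT_\vac=a\,\partial_a\cE_\vac$ and $a\,\partial_a\cA=O(N_1)$, both parts of
(\ref{Evac}) follow.

\medskip
\emph{The response.} Expanding in $z$, we find
\begin{equation}
u(z)=\alpha_0\zeta^2-\alpha_1-\alpha_2(z+1)+\frac{Bz^3}{2s^2(s-z)}\,,
\label{usplit}
\end{equation}
where
\[
\alpha_0=\frac B{32\omega^4}\,,\qquad
\alpha_1=\frac{5v-v^2}2+\frac B{8\omega^2}\,,\qquad
\alpha_2=\frac{3+v}2-\frac B{8\omega^2}+\frac B{8\omega^4}\,.
\]
For S, T, L and D we have $B=(3-v)^2$, $(1-v)^2$, $(1+v)^2$ and $v^2-v$. In this
order the table gives
\[
[B]_{10}=(-4,0,12,2)\,,\qquad [B]_{11}=(4,0,4,0)\,,\qquad [B]_{20}=(8,0,8,0)\,.
\]
The singular parts of $8W$ for $\alpha_1$ and $\alpha_2$ are, respectively,
\begin{gather*}
\frac1{t^2}\Big(\frac{e_1}2+\frac{e_0[B]_{10}}8\Big)
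+\frac1t\Big(-e_2+\frac{e_1[B]_{11}}8\Big)\,,\\
-\frac1{t^2}\Big(\frac{e_1}2+\frac{e_0[B]_{10}}8\Big)
+\frac1t\Big(-e_2-\frac{e_1[B]_{11}}8+\frac{e_0[B]_{20}}8\Big)\,.
\end{gather*}
Both vanish for S, for the sum of T and L, and for D, as covariance requires.

The kernel of $\alpha_0$ has the singular part $1/(32t)$ for a scalar or vector
field, and none for a Dirac field. Subtracting $e^{-t}/(32t)$ from it produces,
together with $A_b$, the term $\cA\zeta^2$.

Apart from the scalar zero mode, the remaining kernels are bounded and decay
exponentially, so they contribute $O(1/(1+\mu))$. The sum of the last term in
(\ref{usplit}) converges without the regulator. In the region of the lemma it is
at most $C\sum g\,\omega^{-5}=O(1/(1+\mu))$, again apart from that zero mode.

For $t>1$, the scalar zero mode adds multiples of $t^{-3/2}$, $t^{-1/2}$ and
$t^{1/2}$ to the kernels. If $\mu\ge1$, these terms and its share of the last
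term in (\ref{usplit}) contribute $O(1/\mu)$. If $\mu<1$, we combine them. Their
total differs from $\frac12\omega u(z)$ by a bounded amount, and $\omega u(z)$ is
bounded for $\operatorname{Re}z\le-1$, $|z|\le4$. Summing over the fields completes
the proof. \qed

\medskip
As a check, for large $\mu$ the coefficient of $z^3$ in $\cD_\vac$ is $17$, $9$
and $2$ times $1/(2240\mu)$ for a scalar, a vector and a Dirac field. These ratios
agree with the six-derivative terms of Ref.~\cite{MS}, where the spinor is neutral
and counts as half a Dirac field.

\section{Summations for the thermal part}\label{appB}

We prove (\ref{gas}). Let $\tau\ge1$ and $k^2=\tau(\tau+\sqrt\mu)$. Then
$1\le\tau\le k\le\tau+\sqrt\mu$ and $k^3=\tau^3(1+\xi)^{3/2}$.

For the upper bound, both distributions satisfy
$\bar n\omega\le(\tau+\omega)e^{-\omega/\tau}$. For $j=0,1,2,\dots$, the modes with
$jk\le\sqrt\lambda<(j+1)k$ have total degeneracy at most $C(j+1)^3k^3$. They obey
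\[
\tau+\omega\le(j+2)(\tau+\sqrt\mu)\,,\qquad
\omega-\sqrt\mu\ge\frac{\lambda}{\sqrt\lambda+2\sqrt\mu}\ge\frac{j\tau}3\,.
\]
Summing over $j$ gives $\cU_i\le Ck^3(\tau+\sqrt\mu)e^{-\xi}$.

For the lower bound, keep only the modes with $k\le\sqrt\lambda\le3k$. Their total
degeneracy is at least $ck^3$. They obey
\[
\omega-\sqrt\mu\le\frac{9k^2}{k+\sqrt\mu}\le9\tau\,,\qquad
\omega v=\frac\lambda\omega\ge\frac{k^2}{3k+\sqrt\mu}\ge\frac\tau4\,.
\]
Since $\bar n\ge\frac12e^{-\omega/\tau}$, we obtain $\cP_i\ge ck^3\tau e^{-\xi}$.
\qed

\end{document}
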